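\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\bbA{\mathbb{A}}
\def\bbG{\mathbb{G}}
\def\O{\Omega}
\def\sig{\sigma}
\def\eps{\epsilon}
\def\dt{{\Delta t}}
\def\g{{\bf g}}
\def\x{{\boldsymbol x}}
\def\y{{\boldsymbol y}}
\def\n{{\boldsymbol n}}
\def\bc{{\boldsymbol c}}
\def\br{{\boldsymbol r}}
\def\bv{{\boldsymbol v}}
\def\bw{{\boldsymbol w}}
\def\bz{{\boldsymbol z}}
\def\btau{{\boldsymbol\tau}}
\def\Bb{\mathcal{B}}
\def\Dd{\mathcal{D}}
\def\Ee{\mathcal{E}}
\def\Ff{\mathcal{F}}
\def\Nn{\mathcal{N}}
\def\Ss{\mathcal{S}}
\def\Tt{\mathcal{T}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Heterogeneous Richards equation at nearly linear cost]{Solving the implicit Richards equation in heterogeneous soils at nearly linear cost}
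\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fully implicit two-point Finite Volume scheme for the doubly degenerate Richards equation, with gravity, in a soil made of several rock types. We construct a globally convergent solver which computes one time step on a quasi-uniform mesh of $N$ cells, up to a tolerance $\eps$, in $N\,{\rm polylog}(N/\eps)$ operations. No restriction on the time step is needed. Once the geometry and a bound on the ratio of gravity to capillarity are fixed, the time step, the retention curves and the permeability contrasts enter the cost only through logarithms. Dry regions, saturated regions, capillary barriers and cross points are allowed. The main tool is a cycle of relaxations on dyadic strips around the interfaces, whose $L^1$ contraction factor does not depend on the transmission law.
\end{abstract}

\maketitle

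{\small\noindent {\bf Keywords.} Richards equation, heterogeneous media, Finite Volumes, nonlinear solvers, complexity

\smallskip
\noindent{\bf AMS subjects classification.} 65M22, 65M08, 65H10, 65Y20, 76S05}

\section{Introduction}

\subsection{Motivations and presentation of the problem}

An implicit scheme for a degenerate parabolic equation leaves a nonlinear system with $N$ unknowns to be solved at each time step. One would like a solver that always converges, at a cost close to $N$, however large the time step and however strong the degeneracy. We construct such a solver for the Richards equation in a heterogeneous soil.

Let $\O\subset\R^d$, $d\in\{2,3\}$, be a bounded polyhedral Lipschitz domain, partitioned into connected polyhedral subdomains $\O_1,\dots,\O_I$. The water pressure $p$ solves
\be\label{eq:Richards}
\partial_t S_i(p)-\nabla\cdot\big(\kappa_i(p)(\nabla p-\g)\big)=0\quad\text{in }\O_i,
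\ee
and the pressure and the normal flux are continuous across the interfaces. The water content $S_i$ and the mobility $\kappa_i$ include the porosity and the absolute permeability. They are continuous and nondecreasing, constant for $p\ge0$, and they vanish at $-\infty$. We assume that the Kirchhoff transform $U_i(p)=\int_{-\infty}^p\kappa_i$ is finite. The pressure is prescribed on a polyhedral part $\Gamma_D$ of $\partial\O$, possibly empty, and the remaining part $\Gamma_N$ is impervious. We call $\O_i$ \emph{floating} if $\partial\O_i\cap\Gamma_D$ has zero surface measure, and we denote by $q$ the number of floating subdomains.

For a homogeneous soil, Brenner and Canc\`es~\cite{BC17} proposed to use as unknown a parameter along the retention curve. They proved that Newton's method for the monotone Finite Volume scheme then converges quadratically near the solution. Their estimate of the basin of attraction depends on the mesh, and it gives no bound on the cost of a time step. The technique has since been applied to heterogeneous soils, see~\cite{BCET21}.

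Global results are available for other methods. The nested Newton method of~\cite{CZ10} converges monotonically when the mobility is frozen. With a single rock type and explicit gravity, a time step is a convex minimization problem, to which monotone multigrid applies~\cite{BKS11}. Stabilized fixed point iterations, or $L$-schemes~\cite{Slo02,PRK04,LR16}, converge from any initial guess under a restriction on the time step. The recent analysis~\cite{JMP25} covers doubly degenerate equations having a global Kirchhoff variable, with a linear rate if at most one degeneracy is present.

Several rock types bring a further difficulty. The Kirchhoff transforms on the two sides of an interface are linked by a monotone graph of slope $\kappa_j(p)/\kappa_i(p)$. This slope varies along the interface, and it may vanish or blow up. Even without gravity, the convex minimization structure is lost. Domain decomposition methods were designed for this situation in~\cite{BKS15,SMPRR18}, see also~\cite{SBRG26}. The convergence theorem of~\cite{SMPRR18} assumes mobilities bounded from below, a bounded pressure gradient and a small time step, and it provides no rate. We know of no earlier solver for the degenerate heterogeneous problem with a proved nearly linear cost.

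\subsection{Parametrization, gravity, and the main result}

As in~\cite{BC17}, we describe the state of the soil by a parameter $\tau$, here common to all the rock types. For $p\ge0$ set $\tau=1+p$. For $p\le 0$ one may take $\tau\in[0,1]$ proportional to $\sum_i(S_i+U_i+\kappa_i)(p)$. Then $S_i,U_i,\kappa_i$ become functions $s_i,u_i,\lambda_i$ of $\tau$, and we only use the following property.

\medskip
\noindent{\bf (P)} \emph{The functions $s_i,u_i,\lambda_i:\R\to\R_+$ are nondecreasing and $\mathsf L$-Lipschitz, and they vanish on $\R_-$. On $[1,\infty)$, $s_i$ and $\lambda_i$ are constant and $u_i'=\lambda_i$.}
\medskip

No smoothness, convexity or non-degeneracy is required. In particular, (P) also allows multivalued retention graphs. We measure gravity by two numbers $\alpha,\gamma\ge0$. Let $\dt$ be the time step and $h$ the mesh size, and write $[f]=f(\tau')-f(\tau)$.

\medskip
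\noindent{\bf (G)} \emph{For each $i$, one of the following inequalities holds for all $\tau\le\tau'$:}
\begin{align}
|\g|^2[\lambda_i]^2&\le\Big(\alpha^2[u_i]+\frac{\gamma}{\dt}[s_i]\Big)[u_i],\label{eq:Ga}\\
|\g|\,[\lambda_i]&\le\frac{\gamma h}{\dt}\,[s_i].\label{eq:Gb}
\end{align}

The principal case is~\eqref{eq:Ga} with $\gamma=0$. It means that $|\g|\kappa_i'\le\alpha\kappa_i$, so that $1/\alpha$ is a capillary height. This condition involves neither the time step nor the porosities nor the absolute permeabilities. It holds for Gardner soils and for van Genuchten--Mualem soils with exponent $n\ge2$. It also holds for Brooks--Corey soils, where $\kappa_i$ is proportional to $(p/p_b)^{-(3\beta+2)}$ below the entry pressure $p_b$, with $\alpha=|\g|(3\beta+2)/|p_b|$.

With $\alpha=0$, \eqref{eq:Ga} is the structure condition used in~\cite{JMP25}, and the usual time step restriction amounts to $\gamma\lesssim1$. Finally, \eqref{eq:Gb} holds whenever the mobility is a Lipschitz function of the saturation, and $\gamma$ is then a Courant number. This covers all the soils of~\cite{BC17}, and their hyperbolic-elliptic limit as well.

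Our main result, Theorem~\ref{thm:main}, states that a time step can be computed up to a tolerance $\eps$ by solving symmetric diagonally dominant linear systems whose \emph{total} size is at most
$$
C\,(1+\gamma)\,N\,\Lambda^{9+2q}.
$$
Here $\Lambda$ is logarithmic in $N$, in $1/\eps$ and in the data. The constant $C$ depends only on the geometry, the regularity of the mesh and $\alpha$. For a given soil of the three classical families, $\gamma=0$ and this is optimal up to logarithms, for every time step.

\subsection{Outline of the paper}

The scheme and the main theorem are stated in \S\ref{sec:scheme}. In \S\ref{sec:estimates} we prove estimates which hold uniformly in the constitutive laws. They rest on a weight that decreases on both sides of every interface, so that it does not matter how an interface shares a residual between its two sides.

The solver is built in \S\ref{sec:solver}. Its central part, in \S\ref{ssec:cycle}, is guided by the following picture. Relaxation moves the residual like the mass of a random walk, as in the divisible sandpile~\cite{LP09}. Mass leaving an interface reaches the distance $2^jh$ with probability about $2^{-j}$. We therefore relax the strip of width $2^jh$ with frequency $2^{-j}$. This allows $1/h$ exchanges through the interfaces for the price of $\log(1/h)$ solves in the subdomains. Some limits of the result are listed in \S\ref{sec:conclusion}.

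\section{The Finite Volume scheme}\label{sec:scheme}

\subsection{Discretization of $\O$}

Let $(\Tt,\Ee,(\x_K)_{K\in\Tt})$ be an admissible mesh in the sense of~\cite{EGH00,BC17}. The cells are convex polytopes, $\x_K\in K$, and $\x_L-\x_K$ is orthogonal to the common edge $\sig=K|L$. Each $\O_i$ is a union of cells, and $\Gamma_D$, $\Gamma_N$ are unions of edges. We write $m_K$ and $m_\sig$ for the measures, $\Ee_K$ for the set of edges of $K$, and $\n_{K,\sig}$ for the outward normals. Let $N=\#\Tt$ and let $h$ be the largest cell diameter. With $\x_\sig$ the projection of $\x_K$ on the hyperplane of $\sig$, we assume that for some $\zeta\in(0,1]$,
\be\label{eq:reg}
|\x_K-\x_\sig|\ge\zeta h,\qquad\#\Ee_K\le1/\zeta,\qquad\forall K\in\Tt,\ \forall\sig\in\Ee_K.
\ee

Throughout, the positive constants $c$, $C$, $C_0,C_1,\dots$ and $h_0$ depend only on $(\O_i)_i$, $\Gamma_D$, $\zeta$ and $\alpha$. We always assume that $h\le h_0$, and we decrease $h_0$ finitely many times. Note that $ch^{-d}\le N\le Ch^{-d}$.

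Let $\Ee_\Gamma$ be the set of edges separating two subdomains, and let $\Ee_D$, $\Ee_N$ be the sets of edges in $\Gamma_D$, $\Gamma_N$. There is one unknown for each \emph{node} $\nu\in\Nn=\Tt\cup\Ee_\Gamma$. For $\sig\in\Ee_K$, we set $K_\sig=L$ if $\sig=K|L$ lies inside a subdomain, and $K_\sig=\sig$ otherwise. The transmissibilities are $A_{K,\sig}=m_\sig/|\x_{K_\sig}-\x_K|$. Since $\sum_\sig m_\sig|\x_K-\x_\sig|=d\,m_K$, we have
\be\label{eq:theta}
\sum_{\sig\in\Ee_K}m_\sig|\x_{K_\sig}-\x_K|\le2h\sum_{\sig\in\Ee_K}m_\sig\le\frac{m_K}{\theta},\qquad\theta:=\frac{\zeta}{2d}.
\ee

For a function $\varphi$ on $\R^d$, we write $\varphi_\nu=\varphi(\x_\nu)$ and
$$
\Delta_K\varphi=\frac1{m_K}\sum_{\sig\in\Ee_K}A_{K,\sig}(\varphi_{K_\sig}-\varphi_K).
$$
The vectors $A_{K,\sig}(\x_{K_\sig}-\x_K)=m_\sig\n_{K,\sig}$ add up to zero. Hence $\Delta_K$ vanishes on affine functions and is nonnegative on convex ones, and $|\Delta_K\varphi|\le C\|D^2\varphi\|_\infty$. It is also uniformly elliptic:
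\be\label{eq:elliptic}
\sum_{\sig\in\Ee_K}A_{K,\sig}\big((\x_{K_\sig}-\x_K)\cdot\boldsymbol e\big)^2\ge c\,m_K\qquad\text{if }|\boldsymbol e|=1.
\ee
Indeed, the divergence theorem for the field $((\x-\x_K)\cdot\boldsymbol e)\boldsymbol e$ gives $m_K\le h\sum_\sig m_\sig|\n_{K,\sig}\cdot\boldsymbol e|$. Then~\eqref{eq:elliptic} follows from the Cauchy--Schwarz inequality, \eqref{eq:reg} and~\eqref{eq:theta}.

\subsection{The implicit scheme and the cost of its resolution}

For $K\subset\O_i$, we write $s_K$ and $u_K$ for the functions $s_i$ and $u_i$. For $\sig\in\Ee_K\setminus\Ee_N$, we set $g_{K,\sig}=\g\cdot\n_{K,\sig}$ and define the nondecreasing functions
\be\label{eq:f}
f_{K,K_\sig}=A_{K,\sig}u_i+m_\sig g_{K,\sig}^+\lambda_i,\qquad
f_{K_\sig,K}=A_{K,\sig}u_i+m_\sig g_{K,\sig}^-\lambda_i.
\ee
The two definitions are consistent when $K_\sig$ is a cell. The flux leaving $K$ through $\sig$ is
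$$
F_{K,\sig}=f_{K,K_\sig}(\tau_K)-f_{K_\sig,K}(\tau_{K_\sig}),
$$
where $\tau_\sig=\tau_{D,\sig}\ge0$ is given for $\sig\in\Ee_D$. Given water contents $s_K^{n-1}\in[0,s_K(1)]$, the scheme reads
\be\label{eq:scheme}
\begin{aligned}
m_K\frac{s_K(\tau_K)-s_K^{n-1}}{\dt}+\sum_{\sig\in\Ee_K\setminus\Ee_N}F_{K,\sig}&=0,&&K\in\Tt,\\
-F_{K,\sig}-F_{L,\sig}&=0,&&\sig=K|L\in\Ee_\Gamma.
\end{aligned}
\ee
For $I=1$ this is the scheme of~\cite{BC17}. The interface unknowns are those used in~\cite{EEM06,Can09} for discontinuous capillary pressures. We denote the left-hand side of~\eqref{eq:scheme} by $\mathcal R(\btau)$, and we set $\|\br\|_1=\sum_\nu|r_\nu|$.

\begin{thm}\label{thm:main}
Assume {\rm(P)}, {\rm(G)} and~\eqref{eq:reg}. There exist $C$ and $h_0>0$, depending only on $(\O_i)_i$, $\Gamma_D$, $\zeta$ and $\alpha$, such that the following holds. Let $h\le h_0$, $\dt>0$, $\eps>0$, and
$$
\Lambda=\log\big(3+N+\mathsf L+\|\tau_D\|_\infty+|\g|+\gamma+\dt+\dt^{-1}+\eps^{-1}\big).
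$$
The scheme~\eqref{eq:scheme} has a solution $\btau^n$, and the deterministic algorithm of \S\ref{sec:solver} returns a vector $\btau$ such that
\be\label{eq:main}
\sum_{K\in\Tt}m_K|s_K(\tau_K)-s_K(\tau_K^n)|\le\dt\,\|\mathcal R(\btau)\|_1\le\eps.
\ee
The algorithm solves symmetric diagonally dominant linear systems which have, all together, at most
$$
C(1+\gamma)N\Lambda^{9+2q}
$$
nonzero entries. It performs at most $C(1+\gamma)N\Lambda^{11+2q}$ further scalar operations. If $q=0$, then moreover $\sum_Km_K|u_K(\tau_K)-u_K(\tau_K^n)|\le C(1+\gamma)\eps/\dt$.
\end{thm}

A scalar operation is an arithmetic operation or a comparison of real numbers, or one evaluation of $\exp$, of the integer part, or of $s_i$, $u_i$ or $\lambda_i$.

Spielman and Teng~\cite{ST14} solve a symmetric diagonally dominant system with $m$ nonzero entries, with relative error $\xi$ in the energy norm, in expected time $m(\log m)^{O(1)}\log(1/\xi)$. Our proof tolerates $\xi=e^{-C\Lambda}$. The expected total number of operations is therefore at most $C(1+\gamma)N\Lambda^{2q+O(1)}$. By~\eqref{eq:L1} below, the error on the water content after $n$ time steps is at most $n\eps$.

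\subsection{Monotonicity and auxiliary systems}

The system~\eqref{eq:scheme} has the form $\Ff(\btau)=\bc$, with
\be\label{eq:form}
\Ff_\nu(\btau)=b_\nu(\tau_\nu)+\sum_{\mu\in\Nn\cup\Ee_D}f_{\nu,\mu}(\tau_\nu)-\sum_{\mu\in\Nn}f_{\mu,\nu}(\tau_\mu).
\ee
Here $f_{\nu,\mu}=0$ for the pairs not covered by~\eqref{eq:f}. The \emph{storage terms} are $b_K=m_Ks_K/\dt$ and $b_\sig=0$. The vector $\bc\ge0$ contains the previous water content and the inflow through $\Gamma_D$. The next lemma is the classical $L^1$ contraction principle for monotone schemes.

\begin{lem}\label{lem:mono}
Let $\Ff$ have the form~\eqref{eq:form}, with nondecreasing Lipschitz functions $b_\nu$ and $f_{\nu,\mu}$. Let $\btau,\btau'\in\R^\Nn$ and $\delta\ge\|(\Ff(\btau')-\Ff(\btau))^+\|_1$. Denote by $[\,\cdot\,]$ the increments from $\btau$ to $\max(\btau,\btau')$. Then
\be\label{eq:kato}
\|[\Ff]\|_1\le2\delta,\qquad\sum_{\nu\in\Nn}[b_\nu]+\sum_{K\in\Tt}\sum_{\sig\in\Ee_K\cap\Ee_D}[f_{K,\sig}]\le\delta.
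\ee
Consequently,
\be\label{eq:L1}
\sum_\nu|b_\nu(\tau'_\nu)-b_\nu(\tau_\nu)|\le\|\Ff(\btau')-\Ff(\btau)\|_1.
\ee
If $b_\nu'\ge\eps_0>0$ for all $\nu$, then $\Ff$ is bijective and
\be\label{eq:comp}
\eps_0\|(\btau'-\btau)^+\|_1\le\|(\Ff(\btau')-\Ff(\btau))^+\|_1.
\ee
\end{lem}
\begin{proof}
The function $\Ff_\nu$ is nonincreasing in $\tau_\mu$ for $\mu\ne\nu$. Hence $\Ff_\nu(\max(\btau,\btau'))\le\max(\Ff_\nu(\btau),\Ff_\nu(\btau'))$, and $\|[\Ff]^+\|_1\le\delta$. The second expression in~\eqref{eq:kato} is nonnegative and equals $\sum_\nu[\Ff_\nu]$. This gives~\eqref{eq:kato} and~\eqref{eq:comp}. Exchanging $\btau$ and $\btau'$ and adding gives~\eqref{eq:L1}. If $b_\nu'\ge\eps_0$, then $\Ff$ is injective and has closed range. Its range is open by invariance of domain.
\end{proof}

The lemma also applies to the equations and unknowns of a block $\Dd\subset\Nn$ when the other unknowns are frozen. It suffices to count the fluxes leaving $\Dd$ as storage.

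\begin{Def}[auxiliary system]\label{def:aux}
A map of the form~\eqref{eq:form} is an \emph{auxiliary system} if
\begin{enumerate}
\item[(i)] the functions $f_{\nu,\mu}$ are those of~\eqref{eq:f}, except that in the fluxes $f_{K,\mu}$ leaving a cell $K\subset\O_i$, the mobility is replaced by a function $\lambda_K\in\{\lambda_i,0\}$;
\item[(ii)] the $b_\nu$ are Lipschitz, and $b_\nu'\ge\eps_0$ for some $\eps_0>0$;
\item[(iii)] for each cell, the increments over any interval satisfy
\be\label{eq:aux}
m_K|\g|^2[\lambda_K]^2\le\big(\alpha^2m_K[u_K]+\theta[b_K]\big)[u_K].
\ee
\end{enumerate}
It is \emph{stabilized} if, in addition, $[b_K]\ge\omega_\star m_K[u_K]$ for all $K$, where $\omega_\star=1+\alpha^2/\theta$.
\end{Def}

These properties persist when nondecreasing Lipschitz functions are added to the $b_K$. We also note that~\eqref{eq:aux} implies
\be\label{eq:aux2}
m_K|\g|[\lambda_K]\le(1+\alpha)m_K[u_K]+[b_K].
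\ee

\section{Estimates that are uniform in the constitutive laws}\label{sec:estimates}

In this section $\Ff$ is an auxiliary system. None of the constants depends on $\eps_0$ or on $\mathsf L$. Given a weight $\psi\in\R^\Nn$ and an interval of values of $\tau_\nu$, we set
$$
\Theta_\nu(\psi)=\psi_\nu[b_\nu]+\sum_{\mu\in\Nn}(\psi_\nu-\psi_\mu)[f_{\nu,\mu}]+\psi_\nu\sum_{\mu\in\Ee_D}[f_{\nu,\mu}].
$$
For the increments between two ordered vectors, summation by parts gives
\be\label{eq:dual}
\sum_\nu\psi_\nu[\Ff_\nu]=\sum_\nu\Theta_\nu(\psi).
\ee
We call $\psi$ a \emph{barrier on} $\Dd\subset\Nn$ if $\psi\ge0$ and $\Theta_\nu(\psi)\ge0$ for all $\nu\in\Dd$ and all intervals.

\subsection{A barrier adapted to the partition}

Fix hyperplanes $H_k=\{\ell_k=0\}$, $1\le k\le M$, which meet $\overline\O$ and cover $\bigcup_i\partial\O_i$. Here $\ell_k$ is affine, with unit gradient $\n_k$. We set $\ell=\min_k|\ell_k|$, and we denote by $\widehat\O$ the closed convex hull of $\O$. One-sided directional derivatives are written $\chi'(\x;\n)$. The following function plays the role of the test functions for reflected diffusions in domains with corners~\cite{DI93}.

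\begin{lem}\label{lem:chi}
There is a compactly supported Lipschitz function $\chi$ such that $\chi+C|\x|^2$ is convex and
\be\label{eq:valley}
\chi'(\x;\n_k)\ge1,\qquad\chi'(\x;-\n_k)\ge1
\ee
for all $k$ and all $\x\in H_k\cap\widehat\O$.
\end{lem}
\begin{proof}
A \emph{valley} for a finite family of hyperplanes is a convex function on the whole space which satisfies~\eqref{eq:valley} at every point of each of them.

\emph{Step 1: gluing.} Let $Q$ be compact. Suppose that for each $\y\in Q$, the hyperplanes containing $\y$ have a valley $\chi_\y$. Choose a smooth function $\varphi_\y\ge0$ which is radial about $\y$, equals $1$ near $\y$, and is supported in a ball meeting only these hyperplanes. Finitely many of the sets $\{\varphi_\y=1\}$ cover $Q$. Let $\chi=\sum\varphi_\y\chi_\y$ be the corresponding finite sum.

The distributional Hessian of $\chi$ is the sum of $\sum\varphi_\y D^2\chi_\y\ge0$ and of a bounded function, so $\chi$ is semiconvex. If $\x,\y\in H_k$, then $\nabla\varphi_\y(\x)\cdot\n_k=0$. Thus $\chi'(\x;\pm\n_k)\ge\sum\varphi_\y(\x)\ge1$ on $Q\cap H_k$.

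\emph{Step 2: every finite family of hyperplanes through the origin has a valley.} We use induction on the dimension of the span of the normals. For the empty family we take $0$. Otherwise, by composing with an orthogonal projection, we may assume that the normals span the space. The normals of the hyperplanes through a given point of the unit sphere then span a smaller space. So Step~1 applies with $Q$ the unit sphere, and provides a function $\chi$. Set
$$
\widetilde\chi(\x)=|\x|\big(\chi(\x/|\x|)+a\big).
$$
If $\chi$ is smooth, the Hessian of $\widetilde\chi$ at a unit vector $\x$ is
$$
\Pi\big(D^2\chi+(\chi+a-\x\cdot\nabla\chi)\,{\rm Id}\big)\Pi,\qquad\Pi={\rm Id}-\x\otimes\x.
$$
By mollification, $\widetilde\chi$ is therefore convex for large $a$. In dimension one this is immediate. For $\x\in H_k\setminus\{0\}$ we have $\x\cdot\n_k=0$, whence $\widetilde\chi'(\x;\pm\n_k)=\chi'(\x/|\x|;\pm\n_k)\ge1$. At the origin these derivatives equal $\widetilde\chi(\pm\n_k)$, which exceeds $1$ for large $a$.

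The lemma follows from Step~1 with $Q=\widehat\O$.
\end{proof}

\begin{lem}\label{lem:barrier}
There exist $C_0$ and $C_1$ with the following property. Let $W$ be convex and $\frac14$-Lipschitz, with $0\le W\le{\rm diam}\,\O$ on $\widehat\O$. Then $\psi=C_0-\chi-W$ satisfies $1\le\psi\le C$ on $\widehat\O$, and
\begin{align}
&\psi_\sig-\psi_K\ge\zeta h/2,\qquad\forall\sig\in\Ee_K\cap(\Ee_\Gamma\cup\Ee_N),\label{eq:ridge}\\
&\Theta_K(\psi)\ge C_1\big([b_K]-m_K[u_K]\big)+m_K[u_K]\,\Delta_KW,\qquad\forall K\in\Tt.\label{eq:Theta}
\end{align}
In particular, $\psi$ is a barrier on $\Ee_\Gamma$. If $\Ff$ is stabilized, it is a barrier on $\Nn$.
\end{lem}
\begin{proof}
For $\sig$ as in~\eqref{eq:ridge}, we have $\x_\sig\in H_k$ and $\x_K=\x_\sig\pm t\n_k$ for some $k$ and some $t\in[\zeta h,h]$. By Lemma~\ref{lem:chi}, $\psi_\sig-\psi_K\ge t-Ct^2-t/4\ge t/2$.

Take $C_0$ so large that $\psi\ge1$ on $\widehat\O$. We do not increase $\Theta_K(\psi)$ if we subtract $\psi_\sig[f_{K,\sig}]$ for each Dirichlet edge of $K$. By~\eqref{eq:ridge}, the same is true if we add $A_{K,\sig}(\psi_K-\psi_\sig)[u_K]$ for each impervious edge. Using~\eqref{eq:theta} and the Lipschitz bound on $\psi$ for the gravity terms, we obtain
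$$
\Theta_K(\psi)\ge\psi_K[b_K]+m_K[u_K](\Delta_K\chi+\Delta_KW)-Cm_K|\g|[\lambda_K].
$$
Semiconvexity gives $\Delta_K\chi\ge-C$. By~\eqref{eq:aux2}, the right-hand side is thus at least
$$
(\psi_K-C_1)[b_K]+m_K[u_K](\Delta_KW-C_1),
$$
where $C_1$ does not depend on $C_0$. It remains to enlarge $C_0$ so that $\psi\ge2C_1$.
\end{proof}

\subsection{Two local estimates}

Let $\btau$, $\btau'$, $\delta>0$ and $[\,\cdot\,]$ be as in Lemma~\ref{lem:mono}. We set
$$
v_K=[u_K]=\big(u_K(\tau_K')-u_K(\tau_K)\big)^+,
$$
and we view $v$ as a piecewise constant function which vanishes outside $\O$. Let $\Sigma$ be the closure of the union of $\Gamma_N$ and of the interfaces. We write $B_\rho=B(\y,\rho)$ for a fixed point $\y$. In the next two lemmas the constants and $h_0$ also depend on $\rho$. We shall only use finitely many radii, determined by the geometry, $\zeta$ and $\alpha$. The proofs are discrete versions of Hopf's barrier and of Moser's logarithmic estimate~\cite{Mos61}.

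\begin{lem}\label{lem:doubling}
If $B_{8\rho}\cap\Sigma=\emptyset$, then $\int_{B_{5\rho}}v\le C\big(\int_{B_\rho}v+\delta\big)$.
\end{lem}
\begin{proof}
Let $\varphi(\x)=e^{-a|\x-\y|^2}-e^{-36a\rho^2}$ with $a\ge1$. If $\rho/2\le|\x_K-\y|\le6\rho$, Taylor's formula and~\eqref{eq:elliptic} give
$$
\Delta_K\varphi-\frac{1+\alpha}{m_K}\sum_{\sig\in\Ee_K}m_\sig|\varphi_{K_\sig}-\varphi_K|\ge(ca^2-Ca)e^{-a|\x_K-\y|^2}-C(a)h.
$$
We fix $a$ large and then $h_0$ small, so that the right-hand side is at least some $c>0$.

We use~\eqref{eq:dual} with the weight $\varphi^+$, which vanishes near $\Sigma$. The residual, storage and Dirichlet terms are bounded by~\eqref{eq:kato}, so that
$$
\sum_KX_K\le C\delta,\qquad X_K:=\sum_{\sig\in\Ee_K\setminus\Ee_N}(\varphi^+_{K_\sig}-\varphi^+_K)[f_{K,K_\sig}].
$$
If $\varphi_K\le0$, then $X_K\ge0$. Otherwise $K$ has no impervious edge, and $X_K\ge\sum_\sig(\varphi_{K_\sig}-\varphi_K)[f_{K,K_\sig}]$. By~\eqref{eq:aux2}, this sum is at least $cm_Kv_K-C[b_K]$ if $|\x_K-\y|\ge\rho/2$. It is at least $-Cm_Kv_K-C[b_K]$ if $|\x_K-\y|<\rho/2$. We conclude by summing over $K$, since $\sum_K[b_K]\le\delta$.
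\end{proof}

\begin{lem}\label{lem:harnack}
If $B_{8\rho}\subset\O_i$ and $v$ vanishes on at least half of $B_\rho$, then $\int_{B_{5\rho}}v\le C_2\delta$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:doubling}, it suffices to bound $\int_{B_\rho}v$. All the relations used below are homogeneous in $(v,[\lambda_K],[b_K],[\Ff],\delta)$. We may thus assume that $\int_{B_\rho}v=1$ and $\delta\le1$, and we must show that $\delta\ge c$. Set $V=v+\delta$. By Lemma~\ref{lem:doubling}, $\int_{B_{5\rho}}V\le C$.

Let $\varphi$ be smooth, with values in $[0,1]$, equal to $1$ on $B_{2\rho}$ and supported in $B_{3\rho}$. For $a\in\{\frac14,1\}$, define
$$
\mathfrak D_a=\sum_{\sig=K|L}A_{K,\sig}\min(\varphi_K,\varphi_L)(V_L-V_K)(V_K^{-a}-V_L^{-a}).
$$
Let $\Phi(t)=\frac43t^{3/4}$ if $a=\frac14$, and $\Phi(t)=\log t$ if $a=1$. By concavity, the numbers $V_K^{-a}(V_L-V_K)-\Phi(V_L)+\Phi(V_K)$ are nonnegative. Their sum over the two orientations of an edge is $(V_L-V_K)(V_K^{-a}-V_L^{-a})$. Multiplying $[\Ff_K]$ by $w_K=\varphi_KV_K^{-a}$ and summing by parts therefore gives
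\begin{multline*}
\mathfrak D_a\le\sum_Kw_K([b_K]-[\Ff_K])-\sum_Km_K\Phi(V_K)\Delta_K\varphi\\
+\sum_K\sum_{\sig=K|L}m_\sig g_{K,\sig}^+[\lambda_K](w_K-w_L).
\end{multline*}
The first term is at most $3\delta^{1-a}\le3$, by~\eqref{eq:kato}. The second is at most $C\int_{B_{5\rho}}|\Phi(V)|$.

For the third term, put $Y=(V_K^{-a}-V_L^{-a})^+$. Then
$$
w_K-w_L\le\min(\varphi_K,\varphi_L)Y+ChV_K^{-a},\qquad V_K^{1+a}Y^2\le(V_L-V_K)Y.
$$
By Young's inequality and~\eqref{eq:theta}, the third term is at most
$$
\tfrac12\mathfrak D_a+C\sum_{K\subset B_{5\rho}}m_K\big(|\g|^2[\lambda_K]^2V_K^{-1-a}+|\g|[\lambda_K]V_K^{-a}\big).
$$
By~\eqref{eq:aux} and~\eqref{eq:aux2}, the last sum is bounded by $C\int_{B_{5\rho}}V^{1-a}+C\delta^{-a}\sum_K[b_K]\le C$. We have shown that
$$
\mathfrak D_{1/4}\le C,\qquad\mathfrak D_1\le C\log(e/\delta).
$$

For $t,t'>0$, the Cauchy--Schwarz inequality on the interval between $t$ and $t'$ gives
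\begin{align*}
(\log t'-\log t)^2&\le(t'-t)(t^{-1}-t'^{-1}),\\
(t'^{7/8}-t^{7/8})^2&\le C(t+t')(t'-t)(t^{-1/4}-t'^{-1/4}).
\end{align*}
The total variation of a piecewise constant function in $B_\rho$ is at most the sum of $m_\sig$ times its jumps, over the edges meeting $B_\rho$. One more use of the Cauchy--Schwarz inequality yields
$$
|\log V|_{BV(B_\rho)}\le C\sqrt{\log(e/\delta)},\qquad\|V^{7/8}\|_{BV(B_\rho)}\le C.
$$
Since $BV(B_\rho)\subset L^{3/2}(B_\rho)$, the function $V$ is bounded in $L^{21/16}(B_\rho)$. Its integral is at least $1$, so $V\ge c$ on a subset of $B_\rho$ of measure at least $c$. On the other hand, $V=\delta$ on half of $B_\rho$. Poincar\'e's inequality in $BV(B_\rho)$ gives $\log(c/\delta)\le C\sqrt{\log(e/\delta)}$, which bounds $\delta$ from below.
\end{proof}

\subsection{A uniform stability result}

In each floating subdomain $\O_i$, fix a ball $B^i$ whose eightfold dilation lies in $\O_i$. Let $\Bb_i$ be the set of cells meeting $B^i$. We set $\omega_0=1/(2C_2)$, where $C_2$ is a constant for which Lemma~\ref{lem:harnack} holds on all these balls.

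\begin{prop}\label{prop:stab}
Assume that $b_K-\omega_0m_Ku_K$ is nondecreasing for all $K\in\Bb_i$ and all floating $\O_i$. Then
$$
\sum_Km_K|u_K(\tau_K')-u_K(\tau_K)|\le C_3\|\Ff(\btau')-\Ff(\btau)\|_1,\qquad\forall\btau,\btau'\in\R^\Nn.
$$
\end{prop}
\begin{proof}
By symmetry, it is enough to show that $\int_\O v\le C\delta$. For small $\eta>0$, let
$$
W=\frac1{4M}\sum_k(\ell_k^2+\eta^2)^{1/2}.
$$
If $h\le\eta/2$ and $\ell(\x_K)\le\eta$, then $\Delta_KW\ge c/\eta$ by~\eqref{eq:elliptic}. Inserting the weight of Lemma~\ref{lem:barrier} in~\eqref{eq:dual}, we get
$$
\Big(\frac c\eta-C_1\Big)\sum_{\ell(\x_K)\le\eta}m_Kv_K\le C_1\sum_{\ell(\x_K)>\eta}m_Kv_K+C\delta.
$$
Fix $\eta$ so that $c/\eta\ge2C_1$. It remains to bound the integral of $v$ over the compact subset $Q=\{\x\in\overline\O:\ell(\x)\ge\eta/2\}$ of $\bigcup_i\O_i$.

The component of $\R^d\setminus\Sigma$ containing $\O_i$ contains a fixed ball on which $\int v\le C\delta$. If $\O_i$ is floating, $B^i$ is such a ball, by~\eqref{eq:kato}. Otherwise the component extends through $\Gamma_D$, and we take a ball outside $\O$. Join a point of $Q\cap\O_i$ to the center of this ball by a path in the component. Applying Lemma~\ref{lem:doubling} along a finite chain of small balls centered on the path, we get $\int v\le C\delta$ on a neighborhood of that point. Finitely many such neighborhoods cover $Q$.
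\end{proof}

\section{About the nonlinear solver}\label{sec:solver}

The solver consists of $q+6$ nested loops, which we describe from the inside out.

A quantity is \emph{moderate} if it is bounded by $e^{C\Lambda}$. It is \emph{negligible} if it can be made smaller than $e^{-C'\Lambda}$, for any prescribed $C'$, at the price of a constant factor in the cost. In all the auxiliary systems below, $1/\eps_0$, the values $b_\nu(0)$ and the Lipschitz constants are moderate, and evaluating $b_\nu$ takes $O(1)$ operations. To \emph{solve} such a system is to produce a negligible residual, for any moderate right-hand side. By~\eqref{eq:comp}, the error is then negligible too.

In each loop, the estimate that proves convergence also keeps the iterates moderate. Since the number of loops is fixed, the tolerances can be chosen one after the other, from the outside in. All iterations start from zero unless stated otherwise.

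\subsection{Resolution on a block of cells}\label{ssec:block}

Let $\Ff$ be stabilized and let $\Dd\subset\Tt$. When the other unknowns are frozen, the equations of $\Dd$ read
\be\label{eq:block}
b(\btau)+\bbA u(\btau)+\bbG\lambda(\btau)=\bc.
\ee
Here $b$, $u$ and $\lambda$ act componentwise, and $\bbG$ is the matrix of the gravity fluxes. The matrix $\bbA$ is symmetric, with nonpositive off-diagonal entries and nonnegative row sums.

\begin{prop}\label{prop:block}
System~\eqref{eq:block} can be solved with $C\Lambda^3$ linear systems of the form $\bbA$ plus a positive diagonal matrix, and $C\Lambda^5\#\Dd$ further operations.
\end{prop}

Without gravity, \eqref{eq:block} is a convex problem. For the related obstacle problem on a graph, nearly linear time was achieved in~\cite{CPW21}, and the number of interior point steps was studied in~\cite{Vla25}. We give a direct proof that allows arbitrary monotone graphs. It combines logistic smoothing~\cite{CM96} with the generalized self-concordance of~\cite{Bach10}, used in the maximum norm as in~\cite{CMTV17}.

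\begin{proof}
\emph{Step 1: lagging the gravity term.} Define $\btau^{k+1}$ by
$$
b(\btau^{k+1})+\bbA u(\btau^{k+1})=\bc-\bbG\lambda(\btau^k).
$$
Let $\btau^*$ solve~\eqref{eq:block}, and set
$$
\bv^k=u(\btau^k)-u(\btau^*),\qquad\boldsymbol l^k=\lambda(\btau^k)-\lambda(\btau^*),\qquad E_k=(b(\btau^k)-b(\btau^*))\cdot\bv^k.
$$
As $\Ff$ is stabilized, \eqref{eq:aux} gives $\sum_Km_K|\g|^2|l_K^k|^2\le2\theta E_k$. For any $\bv$, extended by zero outside $\Dd$, we deduce from~\eqref{eq:theta} that
$$
|\bv\cdot\bbG\boldsymbol l^k|=\Big|\sum_{K\in\Dd}\sum_{\sig\in\Ee_K\setminus\Ee_N}m_\sig g_{K,\sig}^+l_K^k(v_K-v_{K_\sig})\Big|\le(2E_k)^{1/2}(\bv\cdot\bbA\bv)^{1/2}.
$$
Testing the error equation with $\bv^{k+1}$ now gives $E_{k+1}\le E_k/2$. An inexact solve adds a negligible term. The residual of $\btau^{k+1}$ is $\bbG(\boldsymbol l^{k+1}-\boldsymbol l^k)$, so $C\Lambda$ iterations suffice. It remains to treat the case $\bbG=0$ with $C\Lambda^2$ linear systems.

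\emph{Step 2: smoothing.} Let $\bbG=0$. We transfer the term $m_Ku_K$ from $b_K$ to $\bbA$. Then $b_K$ is still nondecreasing, and $(\bbA\mathbf 1)_K\ge m_K$. The solution satisfies $\|\btau^*\|_\infty\le R$ for a moderate $R$, and we may normalize $b_K(-R)=0$. Let $\pi_K$ be the image under $u_K$ of the measure $db_K$ on $[-R,R]$. Its mass $|\pi_K|$ is moderate, and $\bz^*=u(\btau^*)$ satisfies
\be\label{eq:incl}
\pi_K\big((-\infty,z_K^*)\big)\le(\bc-\bbA\bz^*)_K\le\pi_K\big((-\infty,z_K^*]\big).
\ee

When $\eta$ is an integer power of two, let $y_\eta=\eta\lfloor y/\eta\rfloor$. Between consecutive powers, let $y_\eta$ be affine in $\eta$. Then $|y_\eta-y|\le\eta$ and $|\partial_\eta y_\eta|\le1$. With $\varsigma(t)=1/(1+e^{-t})$, set
$$
\beta_{K,\eta}(z)=\int\varsigma\Big(\frac{z-y_\eta}{\eta}\Big)\,d\pi_K(y),
$$
and let $\bz_\eta$ solve $\bbA\bz_\eta+\beta_\eta(\bz_\eta)=\bc$. We shall decrease $\eta$ to a negligible value $\eta_\star$. Choose $T$ with $2\le T\le C\Lambda$ such that $|\pi_K|e^{1-T}\le m_K\eta_\star$ for all $K$.

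We have $|\varsigma''(t)|\le\varsigma'(t)\le e^{-|t|}$. Splitting the integral at $|z-y_\eta|=(T-1)\eta$, we find for $\eta\ge\eta_\star$ that
\be\label{eq:qsc}
|\beta_{K,\eta}''|\le\beta_{K,\eta}'/\eta,\qquad|\partial_\eta\beta_{K,\eta}|\le T(\beta_{K,\eta}'+m_K).
\ee
The Jacobian $\mathbb J=\bbA+{\rm diag}(\beta'_{K,\eta})$ has a nonnegative inverse, and $(\mathbb J\mathbf 1)_K\ge\beta_{K,\eta}'+m_K$. This gives the first of the two estimates
\be\label{eq:path}
\|\partial_\eta\bz_\eta\|_\infty\le T,\qquad\|\bz_\eta-\bz^*\|_\infty\le T\eta.
\ee
For the second, \eqref{eq:incl} and the choice of $T$ show that $\bz^*+T\eta\mathbf 1$ is a supersolution of the smoothed system, and that $\bz^*-T\eta\mathbf 1$ is a subsolution.

\emph{Step 3: Newton's method.} Suppose that $\xi=\|\bz-\bz_\eta\|_\infty\le\eta/2$. By~\eqref{eq:qsc}, the remainder of the linearization of $\beta_{K,\eta}$ at $z_K$, evaluated at the solution, is at most
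$$
\eta\,\beta'_{K,\eta}(z_K)\big(e^{\xi/\eta}-1-\xi/\eta\big)\le\beta'_{K,\eta}(z_K)\,\xi^2/\eta.
$$
Applying $\mathbb J^{-1}$, we see that one Newton step reduces the error to at most $\xi^2/\eta\le\eta/4$. We then replace $\eta$ by $\eta'=\max\{\eta_\star,(1-\frac1{8T})\eta\}$. By~\eqref{eq:path}, the distance to $\bz_{\eta'}$ is at most $3\eta/8\le\eta'/2-\eta/16$. So the step can be repeated, even if it is computed with an error $\eta/16$.

The vectors $\bz_\eta$ obey a moderate bound which does not depend on $\eta$. We can thus start from $\bz=0$ with a moderate $\eta$. After $C\Lambda^2$ steps, $\bz-\bz^*$ is negligible. We recover $\btau$ by bisection from the scalar equations
$$
b_K(\tau_K)+\bbA_{KK}u_K(\tau_K)=c_K-\sum_{L\ne K}\bbA_{KL}z_L,
$$
whose left-hand sides have slope at least $\eps_0$.

It remains to evaluate $\beta_{K,\eta}(z)$ and $\beta'_{K,\eta}(z)$. The map $y\mapsto y_\eta$ is constant on the intervals of a grid whose spacing lies in $[\eta/2,\eta]$. By the exponential decay of $\varsigma'$, both numbers are determined up to a negligible error by $\pi_K((-\infty,y))$ at $C\Lambda$ grid points $y$ around $z$. Each of these values is obtained by $C\Lambda$ steps of bisection in $\tau$. A Newton step thus takes $C\Lambda^2\#\Dd$ operations besides its linear system.
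\end{proof}

\subsection{The strip cycle}\label{ssec:cycle}

To \emph{relax} a block $\Dd\subset\Nn$ is to solve the equations of $\Dd$ for the unknowns of $\Dd$. The residual $\br=\Ff(\btau)-\bc$ then vanishes on $\Dd$. At a node $\mu\notin\Dd$ it changes by an amount $e_\mu$, which we call the \emph{deposit}. Deposits occur only at neighbors of $\Dd$.

\begin{lem}\label{lem:relax}
If $\psi$ is a barrier on $\Dd$ and $\br$ is the residual before the relaxation, then
$$
\sum_{\mu\notin\Dd}\psi_\mu|e_\mu|\le\sum_{\nu\in\Dd}\psi_\nu|r_\nu|.
$$
\end{lem}
\begin{proof}
Let $[\,\cdot\,]$ denote the absolute values of the increments during the relaxation. At a given node $\nu$, the increments of $b_\nu$ and of all the $f_{\nu,\mu}$ have the same sign. Hence, for $\nu\in\Dd$,
$$
[b_\nu]+\sum_{\mu\in\Nn\cup\Ee_D}[f_{\nu,\mu}]\le|r_\nu|+\sum_{\mu\in\Dd}[f_{\mu,\nu}].
$$
Multiplying by $\psi_\nu$ and summing over $\Dd$, we obtain
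$$
\sum_{\nu\in\Dd}\Theta_\nu(\psi)+\sum_{\mu\in\Nn\setminus\Dd}\psi_\mu\sum_{\nu\in\Dd}[f_{\nu,\mu}]\le\sum_{\nu\in\Dd}\psi_\nu|r_\nu|.
$$
The first sum is nonnegative, and $|e_\mu|\le\sum_{\nu\in\Dd}[f_{\nu,\mu}]$.
\end{proof}

Let $h_j=2^{j+2}h$, and define the strips
$$
\Dd_j=\{K\in\Tt:\ \ell(\x_K)<h_j\},\qquad0\le j\le J,
$$
where $J\ge1$ is the first index with $h_J>{\rm diam}\,\O$. Then $\Dd_J=\Tt$ and $c\le2^Jh\le C$. For an integer $m\ge1$, let $j(m)$ be the largest $j$ such that $2^j$ divides $m$. One \emph{cycle} consists of the following steps.

\medskip
\begin{center}
\emph{For $m=1,\dots,2^J$: relax $\Ee_\Gamma$, then relax $\Dd_{j(m)}$.}
\end{center}
\medskip

The interface nodes are not linked to each other, so relaxing $\Ee_\Gamma$ means solving independent scalar equations. Extra relaxation near a boundary is a familiar device in multigrid methods~\cite{Bra94}. Here it is applied at every scale, and there is no coarse grid.

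\begin{thm}\label{thm:cycle}
There is a weight $1\le\psi\le C$ such that the following holds for every stabilized system. If the residual is supported in $\Ee_\Gamma$, then it is again supported in $\Ee_\Gamma$ after one cycle, and $\Psi=\sum_\nu\psi_\nu|r_\nu|$ satisfies
$$
\Psi^{\rm new}\le(1-c/J)\,\Psi^{\rm old}.
$$
The blocks relaxed during the cycle have total size at most $CJN$.
\end{thm}
\begin{proof}
We have $\#\Dd_j\le C2^jh^{1-d}$ and $\#\Ee_\Gamma\le Ch^{1-d}$, and $\Dd_j$ is relaxed at most $2^{J-j}$ times. This gives the total size. The last block is $\Tt$, which gives the statement on the support.

\emph{The weight.} The functions
$$
P=\sum_k|\ell_k|,\qquad P_\star=P-\ell=\max_k\sum_{k'\ne k}|\ell_{k'}|,\qquad P_j=\max\big(P-\tfrac34h_j,\,P_\star\big)
$$
are convex and $M$-Lipschitz, and $t_j:=P_j-P_\star=(\ell-\frac34h_j)^+$. Set
$$
\psi=C_0-\chi-\vartheta\sum_{j=0}^JP_j,\qquad\vartheta=\frac1{4M(J+1)}.
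$$
Adding $\vartheta t_j$ to $\psi$ just replaces $P_j$ by $P_\star$. Hence Lemma~\ref{lem:barrier} applies both to $\psi$ and to each $\psi+\vartheta t_j$.

\emph{Relaxation of the interfaces.} Let $a_m$ be the norm $\|\cdot\|_1$ of the residual on $\Ee_\Gamma$ at the beginning of step $m$. By~\eqref{eq:ridge}, the weight $\psi-\frac{\zeta h}2\mathbf 1_{\Ee_\Gamma}$ is a barrier on $\Ee_\Gamma$. By Lemma~\ref{lem:relax}, relaxing $\Ee_\Gamma$ decreases $\Psi$ by at least $\zeta ha_m/2$.

\emph{Relaxation of a strip.} The deposits made by $\Ee_\Gamma$ lie in cells with $\ell\le h$. The cells which receive a deposit from $\Dd_{j'}$ satisfy
\be\label{eq:deposit}
h_{j'}\le\ell(\x_K)<h_{j'}+2h\le\tfrac34h_{j'+1}.
\ee
Such a cell belongs to $\Dd_j$ if and only if $j'<j$. Consequently, when $\Dd_j$ is about to be relaxed, $t_j$ vanishes at every cell of $\Dd_j$ that carries a residual. On the cells outside $\Dd_j$, we have $t_j\ge h_j/4=2^jh$.

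Let $d_m$ be the norm of the deposit made by $\Dd_{j(m)}$ on cells during step $m$. We apply Lemma~\ref{lem:relax} with the barrier $\psi+\vartheta t_{j(m)}$. It shows that this relaxation decreases $\Psi$ by at least $\vartheta h2^{j(m)}d_m$. Summing all the decrements,
\be\label{eq:decr}
\sum_m\big(a_m+2^{j(m)}d_m\big)\le\frac{CJ}h\big(\Psi^{\rm old}-\Psi^{\rm new}\big).
\ee

\emph{Waiting times.} For $m<2^J$, we have $m+2^{j(m)}\le2^J$ and $j(m+2^{j(m)})>j(m)$. By~\eqref{eq:deposit}, the deposit made on cells in step $m$ is erased by step $m+2^{j(m)}$. The residual $\br^k$ at the beginning of step $k$ thus satisfies
$$
\|\br^k\|_1\le a_k+\sum_{m\,:\ m<k\le m+2^{j(m)}}d_m.
$$
So $\sum_k\|\br^k\|_1$ is at most the left-hand side of~\eqref{eq:decr}. Since $\Psi$ never increases, each of the $2^J$ terms $\|\br^k\|_1$ is at least $\Psi^{\rm new}/C$. With $2^Jh\ge c$, we conclude that $\Psi^{\rm new}\le CJ(\Psi^{\rm old}-\Psi^{\rm new})$.
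\end{proof}

\begin{prop}\label{prop:stabilized}
A stabilized system can be solved with linear systems of total size $CN\Lambda^6$, and $CN\Lambda^8$ further operations.
\end{prop}
\begin{proof}
Relax $\Tt$ once, then perform $CJ\Lambda$ cycles. Use Proposition~\ref{prop:block} on the strips and bisection on the interfaces. The cost follows from $J\le C\Lambda$.

An inexact relaxation is an exact one for a right-hand side which is modified on the block by a negligible amount. We keep the modified right-hand side afterwards. The inequalities in the proof of Theorem~\ref{thm:cycle} then hold up to negligible terms. The number of relaxations is moderate, so the sum of these terms and the total modification are negligible.
\end{proof}

\subsection{Removal of the stabilization}

The first tool is the iteration that underlies $L$-schemes.

\begin{lem}\label{lem:Lscheme}
Let $\widetilde\Ff=\Ff+\Ss$. Assume that for some moderate $a\ge1$ and all $\btau,\btau'$,
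$$
\|\Ss(\btau')-\Ss(\btau)\|_1\le(1-1/a)\|\widetilde\Ff(\btau')-\widetilde\Ff(\btau)\|_1.
$$
Then $\Ff$ can be solved by solving $\widetilde\Ff$ at most $Ca\Lambda$ times.
\end{lem}
\begin{proof}
Iterate $\widetilde\Ff(\btau^{k+1})=\bc+\Ss(\btau^k)$. Up to negligible terms, the residuals $\br^k=\Ff(\btau^k)-\bc$ satisfy $\br^k=\widetilde\Ff(\btau^k)-\widetilde\Ff(\btau^{k+1})$ and $\br^{k+1}=\Ss(\btau^k)-\Ss(\btau^{k+1})$. They therefore contract by the factor $1-1/a$.
\end{proof}

\begin{prop}\label{prop:pinned}
An auxiliary system which satisfies the assumption of Proposition~\ref{prop:stab} can be solved by solving a stabilized system $C\Lambda^2$ times.
\end{prop}
\begin{proof}
Let $\mathcal U_K(\btau)=m_Ku_K(\tau_K)$ and $\mathcal U_\sig=0$, and let $\omega_1=1/(2C_3)$. Proposition~\ref{prop:stab}, applied to $\Ff+\omega_1\mathcal U$, allows us to use Lemma~\ref{lem:Lscheme} with $\Ss=\omega_1\mathcal U$ and $a=2$. To solve $\Ff+\omega_1\mathcal U$, we use the same lemma with $\Ss=\omega_\star\mathcal U$. Its assumption holds with $a=1+\omega_\star/\omega_1$, by~\eqref{eq:L1}. The system $\Ff+(\omega_1+\omega_\star)\mathcal U$ is stabilized.
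\end{proof}

A saturated inclusion in an almost impervious matrix can retain a residual for an arbitrarily long time. The stabilization on the balls $B^i$ must therefore be removed by another argument. We use Lemma~\ref{lem:harnack} to produce a sub- or a supersolution from any starting point, and then we bisect.

\begin{prop}\label{prop:unpin}
Let $\Ff$ be an auxiliary system and let $\O_i$ be floating. Let $\widetilde\Ff$ be obtained by adding $\omega_0m_Ku_K$ to $b_K$ for $K\in\Bb_i$. Then $\Ff$ can be solved by solving $\widetilde\Ff$ at most $C\Lambda^2$ times.
\end{prop}
\begin{proof}
For $\bw\in\R^{\Bb_i}$, let $m\bw$ be the vector $(m_Kw_K)_K$ extended by zero, and let $\|\bw\|=\|m\bw\|_1$. Define $\mathsf T\bw=(u_K(\tau_K))_{K\in\Bb_i}$, where $\widetilde\Ff(\btau)=\bc+\omega_0m\bw$. This vector $\btau$ satisfies
\be\label{eq:resT}
\Ff(\btau)-\bc=\omega_0m(\bw-\mathsf T\bw).
\ee
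The solution of $\Ff(\btau^*)=\bc$ provides a fixed point $\bw^*$ of $\mathsf T$. By~\eqref{eq:kato} for $\widetilde\Ff$,
\be\label{eq:Tcontr}
\|(\mathsf T\bw'-\mathsf T\bw)^\pm\|\le\|(\bw'-\bw)^\pm\|.
\ee
At least one of the two functions $(\mathsf T\bw'-\mathsf T\bw)^\pm$ vanishes on half of $B^i$. By Lemma~\ref{lem:harnack} and the choice of $\omega_0$, \eqref{eq:Tcontr} holds for that sign with an additional factor $\frac12$.

We maintain bounds $\underline\bw\le\bw^*\le\overline\bw$, starting from moderate constant vectors. A \emph{round} begins with $\bw^0=\frac12(\underline\bw+\overline\bw)$ and computes $\bw^{k+1}=\mathsf T\bw^k$. The two numbers $\|(\bw^{k+1}-\bw^k)^\pm\|$ do not increase, and one of them is halved at each iteration. After $C\Lambda$ iterations one of them is negligible.

Suppose that it is the negative part. By~\eqref{eq:resT} and~\eqref{eq:comp}, $\bw^{k+1}\le\bw^*+\xi\mathbf 1$ for a known negligible $\xi$. We take $\bw^{k+1}-\xi\mathbf 1$ as the new lower bound. Since $\bw^*-\bw^0\le\frac12(\bw^*-\underline\bw)$, we deduce from~\eqref{eq:Tcontr} that
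$$
\|\bw^*-\underline\bw^{\rm new}\|\le\|(\bw^*-\bw^0)^+\|+C\xi\le\tfrac12\|\bw^*-\underline\bw\|+C\xi.
$$
If the positive part is the negligible one, we update the upper bound in the same way.

After $2k$ rounds, one of the two bounds has been updated at least $k$ times. For $k=C\Lambda$, its distance to $\bw^*$ is negligible. By~\eqref{eq:resT} and~\eqref{eq:Tcontr}, one more evaluation of $\mathsf T$ at this bound solves $\Ff$. Finally, $\mathsf T$ is nonexpansive, so errors in its evaluation add up at most linearly during a round. They can be included in $\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $\mathcal R=\Ff^0-\bc$, with $\Ff^0$ as in~\eqref{eq:form}, and set $\Ff(\btau)=\Ff^0(\btau)+\eps_0\btau$.

\emph{Existence and regularization.} Let $\overline\tau(\x)=a+\g\cdot\x$, where $a$ is chosen so that the minimum of $\overline\tau$ on $\widehat\O$ is $1+\|\tau_D\|_\infty$. This is a saturated hydrostatic state. By (P), its fluxes vanish, except on the Dirichlet edges, where they are directed outwards. Hence $\Ff(0)=0\le\bc\le\Ff(\overline\btau)$. By Lemma~\ref{lem:mono}, the solution of $\Ff(\btau)=\bc$ exists and lies between $0$ and $\overline\btau$.

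Letting $\eps_0\to0$ along a subsequence, we get a solution $\btau^n$ of~\eqref{eq:scheme}. The first inequality of~\eqref{eq:main} is~\eqref{eq:L1}. For the algorithm, we fix $\eps_0=e^{-C\Lambda}$ such that $\dt\,\eps_0(\|\overline\btau\|_1+1)\le\eps/2$. Solving $\Ff$ then yields the second inequality of~\eqref{eq:main}.

\emph{Reduction to an auxiliary system.} Let $\gamma'=\gamma/\theta$. We define $\widetilde\Ff$ from $\Ff$ by two changes. We add $\gamma'm_Ks_K/\dt$ to each $b_K$. We also set $\lambda_K=0$ in the subdomains where~\eqref{eq:Gb} holds, and we keep $\lambda_K=\lambda_i$ in the others. By~\eqref{eq:Ga}, $\widetilde\Ff$ is an auxiliary system.

Let $\Ss=\widetilde\Ff-\Ff$. It depends only on the cell unknowns. By~\eqref{eq:Gb} and~\eqref{eq:theta}, every component of $\Ss$ is nondecreasing in each $\tau_K$. When $\tau_K$ increases, the sum of these components increases by at most $\gamma'm_K[s_K]/\dt$. Together with~\eqref{eq:L1} for $\widetilde\Ff$, this gives
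\be\label{eq:outer}
\|\Ss(\btau')-\Ss(\btau)\|_1\le\frac{\gamma'}{\dt}\sum_Km_K|s_K(\tau_K')-s_K(\tau_K)|\le\frac{\gamma'}{1+\gamma'}\|\widetilde\Ff(\btau')-\widetilde\Ff(\btau)\|_1.
\ee
By Lemma~\ref{lem:Lscheme}, it suffices to solve $\widetilde\Ff$ at most $C(1+\gamma)\Lambda$ times.

\emph{Total cost.} We apply Proposition~\ref{prop:unpin} once for each floating subdomain, then Proposition~\ref{prop:pinned}, and then Proposition~\ref{prop:stabilized}. The linear systems have a bounded number of entries in each row, and their total size is at most
$$
C(1+\gamma)\Lambda\cdot\Lambda^{2q}\cdot\Lambda^2\cdot N\Lambda^6.
$$
The number of other operations exceeds this by at most a factor $C\Lambda^2$.

\emph{The case $q=0$.} Proposition~\ref{prop:stab} then applies to $\widetilde\Ff$. By the first inequality of~\eqref{eq:outer} and by~\eqref{eq:L1} for $\Ff$,
$$
\|\widetilde\Ff(\btau)-\widetilde\Ff(\btau^n)\|_1\le(1+\gamma')\|\Ff(\btau)-\Ff(\btau^n)\|_1.
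$$
The constant $C_3$ does not depend on $\eps_0$. Keeping $\btau$ fixed and letting $\eps_0\to0$, we obtain the estimate on the Kirchhoff transforms. \qed

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} is a worst-case complexity result. We have not optimized the power of $\Lambda$ and we report no computations, so we make no claim that the nested algorithm is faster in practice than the parametrized Newton method of~\cite{BC17}. The strip cycle can be used on its own, since Theorem~\ref{thm:cycle} holds whatever method solves the blocks.

Three questions are left open. First, the exponent of $\Lambda$ grows with the number of floating subdomains, and we do not know whether this is necessary. Second, the cost is not uniform when gravity dominates capillarity, since it then grows through $\alpha$ or through $\gamma$. Third, the unmodified van Genuchten--Mualem law with $n<2$ does not satisfy (G) when $\g\ne0$. Its variants with a nonzero air entry pressure do.

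\end{document}
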